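\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathbf e}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{Diffraction by a plane sector. Complete analytical continuation of the spectral function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spectral function of the Wiener--Hopf problem for a Dirichlet plane sector is considered, for any opening angle less than $\pi$. It is continued analytically onto all of its sheets, jointly in the spectral variables and in the incident wave vector, and its singular set is found exactly. For the quarter-plane, this set consists of sixteen hypersurfaces. The additive crossing property of Assier and Shanin is shown to hold on every sheet. It is also proved that, for every non-grazing incidence, the spectral function is neither holonomic nor representable by generalised quadratures. In these two senses, the quarter-plane problem has no closed-form solution.
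\end{abstract}

\section{Introduction and literature review}

\paragraph*{Solutions of the quarter-plane problem.}
The field diffracted by a plane sector can be written as a series of Lam\'e functions \cite{KL} or as a contour integral over a separation constant \cite{Smy}. A formula comparable to Sommerfeld's half-plane solution has long been sought. Radlow \cite{Radlow} proposed one, by means of a Wiener--Hopf method in two variables, but it violates the boundary condition \cite{Albani}. Meister and Speck \cite{MS} gave a rigorous solution as a limit of alternating half-plane projections.

\paragraph*{Continuation of the spectral function.}
Assier and Shanin \cite{AS19} studied the unknown $\tilde W(\xi_1,\xi_2)$ of the quarter-plane Wiener--Hopf equation without solving for it. Assuming a decay estimate, and for incidences producing no doubly diffracted wave, they continued $\tilde W$ to $\C^2$ with cuts. They also discovered that the branch lines $\xi_1=-k$ and $\xi_2=-k$ cross additively, a property they later related to Lam\'e functions \cite{AS21}. With Korolkov \cite{ASK}, they described a second sheet over each of these lines and found the singularities responsible for doubly diffracted waves. There, analyticity in the incident wave vector $(k_1,k_2)$ was left as a conjecture. Continuation onto all sheets is known for certain two-dimensional fields \cite{AS2D}, and continuation to the complexified sphere has been studied for a fixed separation constant \cite{KSA}. We know of no such global result for $\tilde W$.

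\paragraph*{Aim of the paper.}
We continue $\tilde W$ onto all its sheets, for every convex sector and with no decay assumption. For the quarter-plane, the outcome is that $\tilde W$, as a function of $(\xi_1,\xi_2,k_1,k_2)$, continues along every path avoiding the zeros of
\begin{equation}\label{eq:QP}
(k^2-\xi_1^2-\xi_2^2)(k^2-k_1^2-k_2^2)\prod_{j=1,2}(k^2-\xi_j^2)(k^2-k_j^2)(\xi_j^2-k_j^2)(k^2-\xi_j^2-k_{3-j}^2).
\end{equation}
Our results are the following:
\begin{itemize}
\item the complete continuation (Theorem \ref{th:main}), which includes analyticity in $(k_1,k_2)$;
\item additive crossing on every sheet (Theorem \ref{th:add});
\item the exactness of the singular set (Theorem \ref{th:sharp}), so that no irreducible factor of \eqref{eq:QP} can be omitted;
\item the absence of a closed form, in two precise senses (Theorem \ref{th:noform}).
\end{itemize}
We use the projections of \cite{MS} and standard facts about pairs of subspaces \cite{Halmos}. Moving a surface of integration with a vector field is classical \cite{Pham}, and controlling it by the length of the path is an idea from resurgence theory \cite{KS}. The main new ingredient is that the commutator of the two projections has no poles, so that its powers continue further and further.

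\paragraph*{Plan of the paper.}
Section \ref{sec:2} formulates the problem. Section \ref{sec:3} performs the continuation in two steps: the first allows too many singularities, and the second removes the false ones. Section \ref{sec:4} treats additive crossing and exactness, and Section \ref{sec:5} treats closed forms. The facts needed about the slit sphere are proved in Appendix \ref{app}.

\section{The functional problem for a plane sector}\label{sec:2}

\subsection{Formulation of the physical problem}

Let $\e_1,\e_2$ be unit vectors of the plane $x_3=0$ making an angle $\beta\in(0,\pi)$, and put $c=\cos\beta$. Write the points of this plane as $x=x_1\e_1+x_2\e_2$. The scatterer is $S=\{x_1>0,\ x_2>0\}$. A wave vector $p$ is described by $p_j=p\cdot\e_j$, and we set
\[
\delta(p)=\sin^2\beta\,(1-p\cdot p)=\sin^2\beta-p_1^2-p_2^2+2cp_1p_2 .
\]

Let $k,k_1,k_2$ have positive imaginary parts. By the Lax--Milgram lemma, there is a unique $u\in H^1(\R^3)$ with $\Delta u+k^2u=0$ off $\bar S$ and $u=-e^{i(k_1x_1+k_2x_2)}$ on $S$. It is holomorphic in $k,k_1,k_2$. The density $w=\partial_{x_3}u(\cdot,0^+)$ is supported in $\bar S$, and the spectral function is the area integral $\tilde W(\xi)=\int we^{i\xi\cdot x}$. The other unknown of \cite{AS19} is obtained from $\tilde W$ by explicit algebraic operations.

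The product $k\tilde W$ is invariant under a common positive scaling of its five arguments. By analyticity,
\[
\tilde W=\frac ik\,F(p,q),\qquad p_j=\xi_j/k,\qquad q_j=k_j/k .
\]
We therefore take $k=i$ and study $F$, which is initially holomorphic for $\Re p_j>0$, $\Re q_j>0$. The non-grazing incidences fill the real disc $\delta(q)>0$. As in \cite{ASK}, those with some $q_j\le0$ are reached by continuation in $q$, which we do within this disc at large positive $p$.

\subsection{The singular set}

We shall use the angular variables
\[
p_j=\cos\theta_j,\quad q_j=\cos\eta_j,\qquad \sigma=\theta_1+\theta_2,\quad\tau=\theta_1-\theta_2,\qquad\sigma'=\eta_1+\eta_2,\quad\tau'=\eta_1-\eta_2 ,
\]
in which $\delta(p)=(\cos\tau-c)(c-\cos\sigma)$. Paths start in the region $\mathcal B=\{|\Re\theta_j|,|\Re\eta_j|<\pi/4\}$. They are piecewise smooth, and their length is measured in the maximum norm of $(\theta,\eta)$.

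\begin{definition}
The set $\Sigma\subset\C^4$ is the union of the ten hypersurfaces
\begin{equation}\label{eq:ten}
p_j=\pm1,\qquad\delta(p)=0,\qquad q_j=\pm1,\qquad\delta(q)=0,
\end{equation}
and of the hypersurfaces
\[
Z_{ijm}:\quad p_i^2+q_j^2+2p_iq_j\cos m\beta=\sin^2m\beta,\qquad m\ge0,\quad m\equiv i-j\pmod 2 .
\]
\end{definition}

The set $Z_{ijm}$ is irreducible, and lifts to the hyperplanes $\theta_i\pm\eta_j\in\pi\pm m\beta+2\pi\Z$. Physically, it corresponds to a wave diffracted $m+1$ times by the edges. For $\beta=\pi/2$, $\Sigma$ is the zero set of \eqref{eq:QP}.

\subsection{Reformulation in terms of two projections}

For $\zeta\in(i\R)^2$, put $\hat f(\zeta)=\iint fe^{-\zeta\cdot x}\dd x_1\mathrm dx_2$. This transform identifies $H^{-1/2}(\R^2)$ with $H=L^2(\delta^{-1/2}|\mathrm d\zeta|/4\pi^2)$. Let $H_j\subset H$ correspond to the distributions supported in $x_j\ge0$. Let $P_j$ and $P$ be the orthogonal projections onto $H_j$ and $H_1\cap H_2$.

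Write $\zeta_j=\cos\alpha_j$ with $\Re\alpha_j=\pi/2$, and put $\gamma_j(\zeta)=(\zeta_j-\cos(\alpha_{3-j}+\beta))^{1/2}$. Then $|\gamma_j|^2=\delta^{1/2}$, and $\gamma_j^{\pm1}$ is holomorphic for $\Re\zeta_j>0$. Hence $P_j$ is the usual Wiener--Hopf operator
\begin{equation}\label{eq:Pj}
P_jf(\zeta)=\frac{\gamma_j(\zeta)}{2\pi i}\int_{-i\infty}^{i\infty}\frac{f(\zeta')}{\gamma_j(\zeta')}\,\frac{\mathrm d\zeta_j'}{\zeta_j-\zeta_j'},\qquad\Re\zeta_j>0,\quad\zeta'_{3-j}=\zeta_{3-j}.
\end{equation}

Let $g_q\in H^1(\R^2)$ be the product over $j$ of the functions equal to $e^{-q_jx_j}$ for $x_j>0$ and to $e^{x_j}$ for $x_j<0$. Set
\[
\chi_q=\delta^{1/2}\hat g_q=\delta^{1/2}\prod_j\frac{1+q_j}{(\zeta_j+q_j)(1-\zeta_j)} .
\]
With $u_0=u(\cdot,0)$, the Wiener--Hopf equation reads $F(\cdot,q)=-\delta^{1/2}\hat u_0$. Since $g_q+u_0$ vanishes on $S$, the difference $\chi_q-F(\cdot,q)$ is orthogonal to $H_1\cap H_2$. Thus
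\begin{equation}\label{eq:F}
F(\cdot,q)=P\chi_q,\qquad F(p,q)=\langle P\chi_q,\chi_{\bar p}\rangle=F(q,p),
\end{equation}
the last equality holding because the problem is real.

\begin{lemma}\label{lem:dec}
Let $C=P_1P_2-P_2P_1$. For every even $n\ge2$ there is a bounded operator $B_n$ such that
\begin{equation}\label{eq:dec}
F(p,q)=\langle(P_1P_2)^{n+1}\chi_q,\chi_{\bar p}\rangle-\langle B_nC^n\chi_q,C^n\chi_{\bar p}\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Let $R_j$ replace $x_j$ by $|x_j|$ in the argument of a function. It is bounded on $L^2$ and $H^1$, hence on $H^{1/2}$. The adjoints $E_j=R_j^*$ are commuting bounded projections of $H$ onto $H_j$. For $f\in H_1$ we have $f-E_1E_2f=E_1(1-E_2)(f-P_2f)$, so $\|f-Pf\|\le\mathrm{const}\,\|f-P_2f\|$. Therefore $\Pi=P_1P_2P_1$ satisfies $\|\Pi-P\|<1$, and $R=(1-\Pi+P)^{-1}$ is bounded.

Direct multiplication gives $P_1C^2=\Pi^2-\Pi$, so $C^2$ commutes with $P_1$, and likewise with $P_2$. From $\Pi-P=\Pi(1-\Pi)R$ we get $\Pi^n-P=C^{2n}P_1R^n$. Multiplying on the right by $P_2$ gives $(P_1P_2)^{n+1}-P=C^nB_nC^n$, with $B_n=P_1R^nP_2$. Finally, $C^n$ is self-adjoint.
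\end{proof}

\section{Analytical continuation of $\tilde W$}\label{sec:3}

The first term of \eqref{eq:dec} is an explicit multiple integral. The second contains the unknown operator $B_n$, but this operator does not depend on $p$ or $q$. It is thus enough to continue the vector $C^n\chi_q$, and we may choose $n$ after the path has been given.

\subsection{Primary integral formulae}

Let $\rho=\frac14\min(\beta,\pi-\beta)$. We work in the tube $\mathcal T=\{|\Re\alpha_j-\pi/2|<\rho\}$, with the surfaces $\Gamma_a=\{\Re\alpha_1=\Re\alpha_2=a\}$. Put $y=\Im\alpha$ and $\omega(y)=e^{-\min(|y_1|,|y_2|)/2}$. All our estimates come from writing differences of cosines as products of sines, and from
\begin{equation}\label{eq:sin}
|\sin(h/2)|\asymp e^{|\Im h|/2}\qquad\text{when }\operatorname{dist}(h,2\pi\Z)\ge\varepsilon .
\end{equation}
In particular, $\gamma_j$ is holomorphic in $\mathcal T$ with $|\gamma_j|\asymp e^{\max(|y_1|,|y_2|)/2}$, and $\|f\|_H\asymp\|f/\omega\|_{L^2(\mathrm dy)}$.

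Let $\mathcal O$ be the class of functions holomorphic in $\mathcal T$ that are $O(\omega\,e^{-(|y_1|+|y_2|)/4})$ on closed subtubes. It contains $\chi_q$ when $|\Re\eta_j|<\pi/4$. Define
\[
\mathcal K_{12}(\alpha,\alpha')=\frac1{(2\pi i)^2}\,\frac{\gamma_1(\zeta)\,\gamma_2(\zeta_1',\zeta_2)}{\gamma_1(\zeta_1',\zeta_2)\,\gamma_2(\zeta')}\prod_j\frac{\sin\alpha_j'}{\zeta_j-\zeta_j'},
\]
and define $\mathcal K_{21}$ by exchanging the indices. At a positive distance from the poles $\alpha_j=\alpha_j'$, both kernels are bounded by a multiple of
\begin{equation}\label{eq:maj}
\frac{\omega(y)}{\omega(y')}\prod_je^{-\frac12\left||y_j|-|y_j'|\right|}.
\end{equation}
By Schur's test, \eqref{eq:maj} is the kernel of a bounded operator on $H$.

\begin{lemma}\label{lem:ker}
The operators $P_j$ preserve $\mathcal O$. For $f\in\mathcal O$, $\alpha\in\mathcal T$ and $\Gamma_a\subset\mathcal T$,
\begin{align*}
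P_1P_2f(\alpha)&=\int_{\Gamma_a}\mathcal K_{12}(\alpha,\alpha')f(\alpha')\dd\alpha'&&\text{if }\Re\alpha_1,\Re\alpha_2<a,\\
Cf(\alpha)&=\int_{\Gamma_a}(\mathcal K_{12}-\mathcal K_{21})(\alpha,\alpha')f(\alpha')\dd\alpha'&&\text{for every }a.
\end{align*}
\end{lemma}

\begin{proof}
In angular variables, the kernel of \eqref{eq:Pj} obeys \eqref{eq:maj} with the $j$th factor only. So its contour can be moved to any line $\Re\alpha_j'=a>\Re\alpha_j$, and $P_jf\in\mathcal O$. Composition gives the first formula, and also the second when $\Re\alpha_j<a$.

On $\zeta_1=\zeta_1'$, the quotient of $\gamma$'s equals $\gamma_2(\zeta)/\gamma_2(\zeta')$ in both kernels. On $\zeta_2=\zeta_2'$ it equals $\gamma_1(\zeta)/\gamma_1(\zeta')$ in both. Hence $\mathcal K_{12}-\mathcal K_{21}$ is holomorphic in $\mathcal T\times\mathcal T$. By the maximum principle it obeys \eqref{eq:maj} near the cancelled poles too, so $\Gamma_a$ may be moved freely.
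\end{proof}

\subsection{Deformation of the surface of integration}

Every angular variable ($\theta_j$, $\eta_j$, or an integration variable $\alpha_j$) carries an index $j$. We call
\[
h=a\pm a'-m\beta-m'\pi\qquad(m,m'\in\Z)
\]
an \emph{admissible form} of \emph{rank} $|m|$ if it is not constant and the following hold: $a,a'$ are angular variables, possibly the same; $m$ is odd exactly when their indices differ; and $m'$ is odd exactly when just one of them is an $\eta_j$.

Eliminating a variable between two admissible forms gives an admissible form or a constant, of rank at most the sum of the ranks. All singularities of $\mathcal K_{12}$, $\mathcal K_{21}$, $\chi_q$ and $\overline{\chi_{\bar p}}\,\delta^{-1/2}$ lie on zero sets of admissible forms of rank at most one.

\begin{lemma}\label{lem:flow}
Let $\mathcal H$ be a family of admissible forms of rank at most one in $\alpha\in\C^d$ and $z=(\theta,\eta)$, each involving $\alpha$. Let $z(t)$, $0\le t\le L$, be a path with $\|\dot z\|_\infty\le1$. Assume that no admissible form in $z$ alone, of rank at most $2d+7$, vanishes on it. Then, for all small $\varepsilon>0$, there is a vector field $V(t,\alpha)$, smooth in $\alpha$ with bounded derivatives, such that:
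\begin{enumerate}
\item $\|V\|_\infty\le1$;
\item along a trajectory of $\dot\alpha=V$, a form $h\in\mathcal H$ is constant while $|h|<\varepsilon$;
\item a component of $V$ vanishes unless its variable is joined to a component of $z$ by a chain of forms of $\mathcal H$ with $|h|<3\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $(t,\alpha)$. Consider the graph whose vertices are the $d+4$ variables, with an edge (possibly a loop) for each $h\in\mathcal H$ with $|h|<2\varepsilon$. An edge says that $a\approx\pm a'+\text{const}$, and so carries a sign.

Suppose that the connected component of a parameter $z_b$ contains a second parameter, or a cycle whose signs multiply to $-1$. Elimination along a walk of at most $2d+7$ edges then gives an admissible form in $z$ alone of size $O(\varepsilon)$. This is impossible for small $\varepsilon$.

We can therefore give each vertex of this component the velocity $\pm\dot z_b$, consistently with the signs. Give the velocity $0$ to the components containing no parameter. This defines a bounded Borel field for which $\dot h=0$ whenever $|h|<2\varepsilon$. Mollify it in $\alpha$ over the polydisc of radius $\varepsilon/2$. Each form varies by at most $\varepsilon$ on this polydisc, so all three properties follow.
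\end{proof}

\subsection{First step of analytical continuation}

\begin{proposition}\label{prop:first}
For every $L$ there is an $M$ such that $F$ continues along every path of length at most $L$ on which no admissible form in $(\theta,\eta)$ of rank at most $M$ vanishes.
\end{proposition}

\begin{proof}
Fix an even $n>4L/\rho$ and use \eqref{eq:dec}.

\emph{The explicit term.} By Lemma \ref{lem:ker}, it is an absolutely convergent integral over $\Gamma_{a_0}\times\dots\times\Gamma_{a_{n+1}}$, where $\pi/2=a_0<\dots<a_{n+1}<\pi/2+\rho$. Let $\mathcal H$ consist of the forms describing the singularities of the integrand. For small $\varepsilon$, they all satisfy $|h|\ge\varepsilon$ on this surface.

Move the surface by the flow of Lemma \ref{lem:flow}, and continue the integrand along the trajectories. The inequalities $|h|\ge\varepsilon$ persist, each point moves by at most $L$, and the Jacobian stays bounded. By \eqref{eq:sin}, the deformed integrand is bounded by a constant times the modulus of the initial one.

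The integral over the surface at time $t$ is thus holomorphic for $z$ near $z(t)$. The integrals at nearby times agree by Stokes' theorem, since the integrable majorant excludes any contribution from infinity. This is the required continuation.

\emph{The remainder.} For $\alpha^0\in\Gamma_{\pi/2}$, Lemma \ref{lem:ker} gives
\[
C^n\chi_q(\alpha^0)=\int\prod_{\nu=0}^{n-1}(\mathcal K_{12}-\mathcal K_{21})(\alpha^\nu,\alpha^{\nu+1})\;\chi_q(\alpha^n)\dd\alpha^1\cdots\mathrm d\alpha^n,\qquad\alpha^\nu\in\Gamma_{a_\nu},
\]
where the $a_\nu$ may now \emph{alternate} between $\pi/2$ and $\pi/2+\rho/2$. Say that $\alpha^\nu$ has level $\nu$ and that $\eta$ has level $n+1$. Each form describing a singularity of the integrand involves equal or adjacent levels, and initially satisfies $|h|\ge\rho/2$.

Apply Lemma \ref{lem:flow} to all the variables, including $\alpha^0$, with $3\varepsilon<\rho/4$. On a given trajectory, let $t_\nu$ be the time at which a variable of level at most $\nu$ first moves, and put $t_{n+1}=0$. By property 3, at time $t_\nu$ some form joining levels $\nu$ and $\nu+1$ has $|h|\le3\varepsilon$. A variable of level $\nu+1$ has therefore already moved by $\rho/4$, and so $t_\nu\ge t_{\nu+1}+\rho/4$. Since $n\rho/4>L$, the variable $\alpha^0$ never moves.

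The previous argument now continues $C^n\chi_q(\alpha^0)$ for each $\alpha^0\in\Gamma_{\pi/2}$. By \eqref{eq:maj}, the result is dominated by a fixed element of $H$. Hence $C^n\chi_q$ continues as an $H$-valued function. Admissible forms have real coefficients, so the same holds for $C^n\chi_{\bar p}$ along the conjugate path. As $B_n$ is bounded, the remainder continues.
\end{proof}

\subsection{Differential equations for the spectral function}

Identify the real disc $\delta(p)>0$ with the upper unit hemisphere by $p\mapsto(-p,\sqrt{1-p\cdot p})$. It corresponds to the rectangle $\beta<\sigma<2\pi-\beta$, $|\tau|<\beta$, and the sector meets the sphere along the side $\sigma=2\pi-\beta$, which we call the slit. With $\D_s=4(c-\cos s)\partial_s^2+2\sin s\,\partial_s$, the Laplace--Beltrami operator is
\[
\mathcal L_p=\frac{\D_\sigma-\D_\tau}{\cos\tau-\cos\sigma}=\sum_j\left[(1-p_j^2)\partial_{p_j}^2-2p_j\partial_{p_j}\right]+2(c-p_1p_2)\partial_{p_1}\partial_{p_2}.
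\]
Let $\Phi_1,\Phi_2,\dots$ be real orthonormal eigenfunctions of $-\mathcal L_p$, with the Dirichlet condition on the slit and the Neumann condition on the rest of the equator. Write the eigenvalues, in increasing order, as $\Lambda_l=\lambda_l(\lambda_l+1)$ with $\lambda_l>0$. Let $\varrho_l(\phi)$ be the inward normal derivative of $\Phi_l$ at the point $\mathbf n_\phi$ of the slit, $0<\phi<\beta$. We take $\Phi_1>0$, so that $\varrho_1>0$.

\begin{lemma}\label{lem:eig}
\begin{enumerate}
\item The $\lambda_l$ are distinct. Exactly $n+1$ of them lie in $(n,n+\frac12]$ for each integer $n\ge0$, and there are no others.
\item We have $\Phi_l=A_l(\sigma)B_l(\tau)$, where both factors solve the Lam\'e equation
\begin{equation}\label{eq:lame}
\D_sE=(\Lambda_l\cos s+\mu_l)E,\qquad|\mu_l|\le\Lambda_l .
\end{equation}
The functions $A_l/\sqrt{2\pi-\beta-\sigma}$ and $B_l$ are holomorphic near $[\beta,2\pi-\beta]$ and $[-\beta,\beta]$, respectively.
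\item The norm $\|\varrho_l\|_{L^1}$, and each derivative of $\Phi_l$ on compact subsets of the disc, are bounded polynomially in $\lambda_l$. At each point of the open disc, $\Phi_l^2=o(\lambda_l)$.
\item The Zariski closure of the monodromy group of \eqref{eq:lame} in $\C\setminus(\pm\beta+2\pi\Z)$ contains $SL_2(\C)$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app}. By Gronwall's inequality, solutions of \eqref{eq:lame} grow along any fixed path by a factor $e^{O(\lambda_l)}$ at most. Below, $\mathsf P_\lambda$ and $\mathsf Q_\lambda$ are the Legendre functions \cite[Chapter 3]{Erd}.

\begin{lemma}\label{lem:series}
Let $q$ be in the real disc and $p=tp^0$, with $p^0_j>0$ and $t$ large. Then
\begin{equation}\label{eq:series}
F(p,q)=2\pi\sum_l\Phi_l(q)\Psi_l(p),\qquad\Psi_l(p)=\int_0^\beta\varrho_l(\phi)\,\mathsf Q_{\lambda_l}(p\cdot\mathbf n_\phi)\dd\phi,
\end{equation}
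and $\Psi_l$ solves \eqref{eq:lame} in both $\sigma$ and $\tau$. For $t$ large enough, the series can be continued termwise along any given path in $\arg t$, or in $\tau,\sigma',\tau'$ avoiding $\pm\beta+2\pi\Z$. Moreover, for $s=\sigma$ and $s=\tau$,
\begin{equation}\label{eq:pde}
(\cos\sigma'-\cos\tau')\,\D_sF=(\cos s-\cos\tau')\,\D_{\sigma'}F-(\cos s-\cos\sigma')\,\D_{\tau'}F .
\end{equation}
The same equations hold with $p$ and $q$ exchanged, and $\mathcal L_pF=\mathcal L_qF$.
\end{lemma}

\begin{proof}
First let $q_j>0$, and put $q_3=\sqrt{1-q\cdot q}$. In $x_3>0$, the field $u+e^{-q\cdot x}\cosh q_3x_3$ has locally finite energy and obeys the homogeneous mixed conditions. It therefore equals $\sum c_lr^{-1/2}I_{\lambda_l+1/2}(r)\Phi_l$.

By Laplace's method, the coefficient of $\Phi_l$ in $e^{-q\cdot x}\cosh q_3x_3$ is $\pi r^{-1}e^r(\Phi_l(q)+o(1))$ as $r\to\infty$. Since $u\in L^2$, we obtain $c_l=\pi\sqrt{2\pi}\,\Phi_l(q)$. Thus $w=\sum c_lr^{-3/2}I_{\lambda_l+1/2}(r)\varrho_l(\phi)$. Formula \eqref{eq:series} now follows from
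\[
\int_0^\infty r^{-1/2}I_{\lambda+1/2}(r)e^{-rz}\dd r=\sqrt{2/\pi}\;\mathsf Q_\lambda(z),\qquad|\mathsf Q_\lambda(z)|\le(|z|-1)^{-\lambda-1}.
\]
The bound is valid on every sheet over $|z|>1$, and justifies the termwise integration.

Green's formula on the sphere gives $\Phi_l(p)=(2\sin\pi\lambda_l)^{-1}\int\varrho_l\,\mathsf P_{\lambda_l}(p\cdot\mathbf n_\phi)\dd\phi$. For $\Im z>0$ we have $2\sin(\pi\lambda)\mathsf Q_\lambda(z)=\pi[e^{-i\pi\lambda}\mathsf P_\lambda(z)-\mathsf P_\lambda(-z)]$. Hence
\[
\Psi_l(p)=\pi\left[e^{-i\pi\lambda_l}\Phi_l(p)-\Phi_l(-p)\right]\qquad\text{for }\Im p_j>0 .
\]
The map $p\mapsto-p$ is $(\sigma,\tau)\mapsto(2\pi-\sigma,-\tau)$, which preserves \eqref{eq:lame}. So $\Psi_l$ solves \eqref{eq:lame} in both variables.

The terms of the series are $O((\mathrm{const}/t)^{\lambda_l})$, which dominates the growth $e^{O(\lambda_l)}$ along a path. This gives the termwise continuation, in particular to all $q$ in the disc. Each term solves \eqref{eq:lame} in all four variables $\sigma,\tau,\sigma',\tau'$. Eliminating $\Lambda_l$ and $\mu_l$ gives the differential equations.
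\end{proof}

\subsection{Second step of analytical continuation}

\begin{theorem}\label{th:main}
Let $0<\beta<\pi$.
\begin{enumerate}
\item The function $F$ continues analytically along every path in $\C^4\setminus\Sigma$. More precisely, for each $L$ there is an $M$ such that $F$ continues along every path of length at most $L$ in $(\theta,\eta)$ that avoids $\delta(p)\delta(q)=0$ and the $Z_{ijm}$ with $m\le M$.
\item Near a generic point of any of the hypersurfaces \eqref{eq:ten}, every branch of $F$ is holomorphic in the square root of a local equation of that hypersurface.
\end{enumerate}
In particular, if $\beta/\pi$ is rational, then $\Sigma$ is algebraic and $F$ is holomorphic on the universal cover of $\C^4\setminus\Sigma$.
\end{theorem}

\begin{proof}
We use Zerner's theorem \cite[Theorem 9.4.7]{Hor}. It states that a holomorphic solution of a linear equation with holomorphic coefficients, defined on one side of a real $C^1$ hypersurface, extends across every non-characteristic point of that hypersurface.

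Let $\mathcal A$ be the locally finite arrangement of hyperplanes that Proposition \ref{prop:first} gives for the length $L+1$. Its members involving both $\theta$ and $\eta$ lie over the $Z_{ijm}$. Let $\{h=0\}$ be a member involving $\theta$ alone. On $\mathrm dh$, the principal symbol of \eqref{eq:pde} is
\[
4(\cos\sigma'-\cos\tau')(c-\cos s)(\partial_sh)^2 .
\]
For $s=\sigma$ or $s=\tau$, this is non-zero at generic points of the hyperplane, unless $\delta(p)$ vanishes identically on it. Apply Zerner's theorem on the side $\Re h>0$: every branch extends across the generic points of $\{h=0\}$. The same holds for members involving $\eta$ alone. Call all these hyperplanes \emph{false}.

Now take a path of length at most $L$ that meets only false members of $\mathcal A$. Suppose that continuation along it first fails at $z^*$. Let $D$ be a small ball centred at $z^*$ that meets only hyperplanes through $z^*$. The germ obtained just before $z^*$ is also reached by a nearby path avoiding $\mathcal A$.

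This germ continues along every path in $D\setminus\mathcal A$. Indeed, $\mathcal A$ is a cone in $D$, so such a path can be deformed into a short one by going radially towards $z^*$, following a shrunken copy, and coming back radially. The group $\pi_1(D\setminus\mathcal A)$ is generated by small loops round the hyperplanes, and these act trivially. Our branch is therefore single-valued in $D$, and holomorphic outside a set of codimension two. It extends to $D$ by Hartogs' theorem, a contradiction. This proves the first statement.

The hyperplanes $\theta_j\in\pi\Z$ and $\eta_j\in\pi\Z$ are false, which gives the second statement for $p_j=\pm1$ and $q_j=\pm1$. If $\cos s_0=c$, put $v=\sqrt{s-s_0}$. Then $\D_s=(a(v)\partial_v)^2$ with $a$ holomorphic and $a(0)\ne0$, so Zerner's theorem applies in the variable $v$.
\end{proof}

The shrinking argument shows that, near any point of any sheet, only finitely many of the $Z_{ijm}$ need to be considered, even if $\beta/\pi$ is irrational. We use this freely below.

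\section{Additive crossing and the exact singular set}\label{sec:4}

\subsection{Additive crossing on every sheet}

\begin{theorem}\label{th:add}
Let $Z$ be one of the hypersurfaces $p_2=\pm1$ or $Z_{2jm}$, and consider a generic point where it crosses one of the hypersurfaces $p_1=\pm1$. Near this point, the part of any branch of $F$ that is odd in $\sqrt{1\mp p_1}$ extends holomorphically across $Z$. Thus every branch is the sum of a function regular on $p_1=\pm1$ and a function regular on $Z$. The same holds with the indices exchanged.
\end{theorem}

\begin{proof}
Put $p_1=\pm(1-s)$. By Theorem \ref{th:main}, the odd part is $\sum_{n\ge0}s^{n+1/2}a_n(p_2,q)$, with the $a_n$ possibly singular and multivalued about $Z$. It satisfies $\mathcal L_pF=\mathcal L_qF$. The coefficient of $s^{n-1/2}$ in this equation gives
\[
(2n+1)\left[(p_2\mp c)\,\partial_{p_2}+n+\tfrac12\right]a_n=\mathcal M_na_{n-1},\qquad a_{-1}=0,
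\]
where $\mathcal M_n$ is a differential operator with polynomial coefficients.

At our point, $p_2\ne\pm c$ and $Z$ is a graph over $q$. So this is a regular ordinary differential equation in $p_2$, and by induction each $a_n$ is holomorphic across $Z$. The odd part therefore has no monodromy about $Z$ and no negative Laurent coefficients.
\end{proof}

For $\beta=\pi/2$, on the first sheet at $p=(-1,-1)$, this is the additive crossing of \cite{AS19}.

\subsection{Every component of $\Sigma$ is singular}

We first record a consequence of Lemma \ref{lem:series}. Let $q$ be in the real disc and $\sigma=iT$. As $T\to\infty$,
\begin{equation}\label{eq:lead}
e^{(\lambda_1+1)T/2}F\longrightarrow\Phi_1(q)\,b(\tau)
\end{equation}
along any path in $\tau$ avoiding $\pm\beta+2\pi\Z$. Here $b$ solves \eqref{eq:lame} with $l=1$, and $b(0)>0$ because $\varrho_1>0$.

\begin{theorem}\label{th:sharp}
Each hypersurface in \eqref{eq:ten} is a branch set of some branch of $F$. Each $Z_{ijm}$ is a singular set of some branch of $F$.
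\end{theorem}

\begin{proof}
We use the symmetries $p\leftrightarrow q$ and $1\leftrightarrow2$ throughout.

\emph{Step 1: the hypersurfaces \eqref{eq:ten}.} By Lemma \ref{lem:eig}, $b$ is not single-valued. So \eqref{eq:lead} shows that $F$ branches on $\delta(p)=0$.

For large $q$, the leading term of $F$ is a multiple of $\Phi_1(p)$. By Lemma \ref{lem:eig}, the branches of $\Phi_1$ span all products $E(\sigma)\tilde E(\tau)$ of solutions of \eqref{eq:lame}. Suppose that no branch of $F$ were ramified at $p_1=(-1)^n$. Then all these products would be invariant under $\theta_1\mapsto2\pi n-\theta_1$, that is, under $(\sigma,\tau)\mapsto(2\pi n-\tau,2\pi n-\sigma)$. But then $E$ would determine $\tilde E$ up to a factor, which is absurd.

\emph{Step 2: a principal branch.} Fix $\eta_1=iT$ with $T$ large. Let $\mathcal Q$ be an open rectangle of the real $\theta$-plane, slightly larger than $\beta\le\sigma\le2\pi-\beta$, $|\tau|\le\beta$. Consider the convex domain
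\[
\mathcal W=\{(\theta,\eta_2):\ \Re\theta\in\mathcal Q,\ \ |\Im\theta_1|,|\Im\theta_2|<\Im\eta_2<T\}.
\]
The only singular hyperplanes meeting $\mathcal W$ are the four sides of the rectangle. For $\eta_2$ near $i(T-1)$, use \eqref{eq:series} with $p$ and $q$ exchanged. It shows that $G=F/\sqrt{2\pi-\beta-\sigma}$ is holomorphic near the closed rectangle, and that $F$ is even in $\theta_j$ near $\theta_j=0$. By Theorem \ref{th:main}, $G$ is holomorphic in all of $\mathcal W$, and the evenness persists.

For real $t_0$, let the \emph{face} $\mathcal F_j^\pm(t_0)$ be the part of $\partial\mathcal W$ on which
\[
\theta_j\pm(\eta_2-t_0)=\pi,\qquad\Re\theta\in\mathcal Q,\qquad|\Im\theta_{3-j}|<\Im\eta_2<T .
\]
A face is convex and meets no other singular hyperplane. By the identity theorem, $G$ extends across all its points or across none, and we call the face regular or singular accordingly. By evenness, $\mathcal F_j^-(t_0)$ is singular if and only if $\mathcal F_j^+(t_0-2\pi)$ is.

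\emph{Step 3: the face $\mathcal F_2^+(0)$ is singular.} This is the pole found in \cite{AS19}. Since $f=g_q+u_0$ vanishes on $S$, the function $R_2f$ vanishes for $x_1>0$, while $f_2=f-R_2f$ vanishes for $x_2>0$. Applying $P_1$ to $\chi_q-F=\delta^{1/2}\hat f$ gives
\[
F=\frac{\gamma_1(\zeta)\,(\cos(\alpha_2-\beta)+q_1)^{1/2}}{\zeta_1+q_1}\cdot\frac{1+q_2}{(\zeta_2+q_2)(1-\zeta_2)}-P_1(\delta^{1/2}\hat f_2).
\]
By \eqref{eq:Pj}, the last term is holomorphic in the part $\Re\zeta_1>0>\Re\zeta_2$ of $\mathcal T$. Taking $\Re q_2>0$ small, we see that $F$ has a pole at $p_2=-q_2$.

\emph{Step 4: if $\mathcal F_2^+(t_0)$ is singular, so is one of $\mathcal F_1^\pm(t_0+\beta)$.} Near an end of the slit, use the coordinates
\[
\vartheta=\pi-\theta_1,\qquad v=\pi-\beta-\theta_2,\qquad t=\eta_2-t_0-\beta .
\]
Then $F=\sqrt{v+\vartheta}\,G$. The face $\mathcal F_2^+(t_0)$ is $v=t$, and the other two faces are $\vartheta=\pm t$. The only other possible singularities near the origin are $v=-t$ and $\vartheta=\pm v$.

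Suppose that both faces $\vartheta=\pm t$ are regular, and fix $t=i\varepsilon$ with $\varepsilon$ small. For $v$ near $0$, $G$ is regular at the four points $\vartheta=\pm t,\pm v$. It is therefore holomorphic in the disc $|\vartheta|\le3\varepsilon$. The circle $|\vartheta|=3\varepsilon$ stays free of singularities for $|v|<2\varepsilon$. By Cauchy's formula, $G$ remains holomorphic in the disc as $v$ follows any path in $|v|<2\varepsilon$ avoiding $\pm t$.

By Theorem \ref{th:add}, for small $\vartheta$ the function
\[
\sqrt{v+\vartheta}\;G(\vartheta,v)-\sqrt{v-\vartheta}\;G(-\vartheta,v)
\]
extends across $v=t$. This property is preserved when $\vartheta$ travels once round $t$, with $v$ kept close to $t$. Doing so turns the difference into a sum. Hence $G$ itself extends across $v=t$, and $\mathcal F_2^+(t_0)$ is regular. This proves the claim, which also holds with $\theta_1$ and $\theta_2$ exchanged.

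\emph{Conclusion.} By Steps 2--4 and induction, for every $m\ge0$ there is a singular face $\mathcal F_i^+(t_0)$ with $t_0\in m\beta+2\pi\Z$ and $i\equiv m\pmod2$. This face lies over $Z_{i2m}$.
\end{proof}

\section{Absence of a closed-form solution}\label{sec:5}

A function of one variable is \emph{representable by generalised quadratures} if it is obtained from elementary functions by finitely many arithmetic operations, compositions, differentiations, indefinite integrations and solutions of algebraic equations.

We use Khovanskii's theorem \cite[Sections 9 and 11]{Kh}. Such a function has at most countably many singular points. Moreover, its monodromy group has a finite chain of subgroups, each normal in the previous one with abelian or finite quotient, the last of which fixes the given germ. This remains true if single-valued functions with countably many singular points are allowed in the formula.

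\begin{theorem}\label{th:noform}
Let $0<\beta<\pi$, and let $q$ be any non-grazing incidence.
\begin{enumerate}
\item The branches of $F(\cdot,q)$ span a vector space of infinite dimension. In particular, $\tilde W$ has infinitely many sheets and satisfies no holonomic system of linear differential equations with rational coefficients.
\item For every $T>1$, the restriction of $F(\cdot,q)$ to $\sigma=iT$, as a function of $\tau$, is not representable by generalised quadratures. This remains so if single-valued functions with countably many singular points are allowed.
\end{enumerate}
\end{theorem}

\begin{proof}
As $t\to\infty$, $\Psi_l(tp^0)\sim b_l(p^0)t^{-\lambda_l-1}$. The coefficient $b_l$ is a non-zero multiple of the Laplace transform of $r^{\lambda_l-1}\varrho_l$, so we can choose $p^0$ with all $b_l(p^0)\ne0$. The loop $t\mapsto e^{2\pi i}t$ multiplies $\Psi_l$ by $e^{-2\pi i\lambda_l}$.

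If the span were finite-dimensional, some non-zero polynomial $\mathcal P$ would satisfy
\[
\sum_l\mathcal P(e^{-2\pi i\lambda_l})\,\Phi_l(q)\,\Psi_l(tp^0)=0 .
\]
The $\lambda_l$ are distinct, so letting $t\to\infty$ shows successively that all the coefficients vanish. The $\lambda_l$ with $\Phi_l(q)\ne0$ then lie in finitely many classes modulo $1$, and only $O(N)$ of them are below $N$. By Lemma \ref{lem:eig}, $\sum_{\lambda_l\le N}\Phi_l(q)^2=o(N^2)$. This contradicts Carleman's local Weyl law, by which this sum is asymptotic to $N^2/4\pi$ at interior points. The first statement follows.

For the second, consider loops in the strip $|\Im\tau|<1$ avoiding $\pm\beta+2\pi\Z$. For $T>1$ they meet no $Z_{ijm}$, since $\eta$ is real and $\theta_1,\theta_2$ are not. By Theorem \ref{th:main}, a loop that fixes the germ of $F$ for one $T>1$ fixes it for all $T>1$. By \eqref{eq:lead} and $\Phi_1(q)>0$, it then fixes $b$.

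Suppose that the restriction is representable. Pull Khovanskii's chain back to the group of those loops that also avoid its singular points. Map this group onto the monodromy group of \eqref{eq:lame} with $l=1$. The Zariski closure of the image contains $SL_2(\C)$. Since $SL_2(\C)$ is connected and perfect, this property passes to each member of the chain. But the last member fixes $b\ne0$, which is a contradiction.
\end{proof}

\section{Concluding remarks}

As in the one-variable Wiener--Hopf method, the singularities of the unknown function on all sheets can be listed without solving the problem. For the quarter-plane there are sixteen singular hypersurfaces, and for an angle incommensurable with $\pi$ there are infinitely many. Unlike the half-plane solution, however, $\tilde W$ has infinitely many independent branches and a non-solvable monodromy group.

Theorem \ref{th:noform} concerns holonomic functions and generalised quadratures. It does not exclude infinite series, or definite integrals over a separation constant such as those of \cite{Smy}. We have not determined the local type of the singularity along $Z_{ijm}$ sheet by sheet. Nor have we treated Neumann sectors or reflex angles.

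\appendix

\section{Proof of Lemma \ref{lem:eig}}\label{app}

\paragraph*{Separation of variables.}
This part is classical \cite{KL}. Put $\mathrm dX=\mathrm d\sigma/(2\sqrt{c-\cos\sigma})$ and $\mathrm dY=\mathrm d\tau/(2\sqrt{\cos\tau-c})$. The hemisphere becomes a rectangle with metric $(\cos\tau-\cos\sigma)(\mathrm dX^2+\mathrm dY^2)$, one Dirichlet side and three Neumann sides.

For fixed $\Lambda$, the operator $\partial_X^2+\partial_Y^2+\Lambda(\cos\tau-\cos\sigma)$ is a sum of two commuting Sturm--Liouville operators. Its kernel is therefore spanned by products $AB$ with
\begin{equation}\label{eq:AB}
A''=(\Lambda\cos\sigma+\mu)A,\qquad-B''=(\Lambda\cos\tau+\mu)B,
\end{equation}
which is \eqref{eq:lame}. Multiplying by $A$ and $B$ and integrating gives $|\mu|\le\Lambda$. The boundary conditions give the stated behaviour at the end points.

By reflection in the sides, $\Phi_l$ extends to a solution on a torus. Elliptic estimates there give the polynomial bounds, including that for $\int|\varrho_l|\dd\phi=\int|\partial_X\Phi_l|\dd Y$.

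\paragraph*{Location of the eigenvalues.}
With the Neumann condition on the whole equator, the spectrum is $\lambda=n$ with multiplicity $n+1$. With a slit of length $\pi$, it is $\lambda=n+\frac12$ with multiplicity $n+1$. The min--max principle places $n+1$ consecutive $\lambda_l$ in $[n,n+\frac12]$. Equality $\lambda_l=n$ would produce a Neumann eigenfunction vanishing on the slit, contrary to unique continuation.

\paragraph*{Simplicity.}
We differentiate along a rotation, as in the derivation of Shanin's coordinate equations \cite{Sh}. Take polar coordinates $(r,\varphi)$ at the $j$th end of the slit, with $\varphi=0$ on the slit. An eigenfunction has the differentiable expansion
\[
\Phi=\kappa_j(\Phi)\,r^{1/2}\sin(\varphi/2)+O(r^{3/2}).
\]
A product $AB$ has $\kappa_j\ne0$, since a non-zero solution of \eqref{eq:AB} cannot satisfy both the Dirichlet and the Neumann condition at one point. It is also even or odd in $\tau$, and $\kappa_2=\pm\kappa_1$ accordingly.

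Let $J$ generate the rotations about the $x_3$-axis. Then $J\Phi$ obeys the same equation and boundary conditions as $\Phi$. Its leading terms are $\pm\frac12\kappa_jr^{-1/2}\sin(\varphi/2)$, with opposite signs at the two ends. For $\Phi$ and $\Phi'$ in one eigenspace, Green's formula applied to $J\Phi$ and $\Phi'$ gives
\[
\kappa_1(\Phi)\kappa_1(\Phi')=\kappa_2(\Phi)\kappa_2(\Phi').
\]
So all products in the eigenspace, and hence all its elements, have the same parity.

If the dimension exceeded one, some $\Phi\ne0$ would have $\kappa_1=\kappa_2=0$. Then $J\Phi$ would have finite energy and would belong to the eigenspace, with the opposite parity. Thus $J\Phi=0$. Both Cauchy data of $\Phi$ would then vanish on the equator, which is impossible.

\paragraph*{Pointwise bound.}
Each equation in \eqref{eq:AB} has the form $E''=\Lambda\mathcal VE$, with $\mathcal V$ in a compact family of smooth functions. Let $I$ be a fixed small interval about the given point, and let $\Lambda$ be large.

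Suppose that $|\mathcal V|\ge\varepsilon$ at the point. Then $E^2\le C_\varepsilon\int_IE^2$ there. For $\mathcal V>0$ this follows from the convexity of $E^2$, and for $\mathcal V<0$ from the bounded variation of $\log(E^2+E'^2/\Lambda|\mathcal V|)$ near the point. If instead $|\mathcal V|\le\varepsilon$, rescaling an interval of length $(\varepsilon\Lambda)^{-1/2}$ gives $E^2\le\mathrm{const}\sqrt{\varepsilon\Lambda}\int_IE^2$. In all cases, therefore, $E^2=o(\sqrt\Lambda)\int_IE^2$.

At an interior point $\cos\tau-\cos\sigma>0$, so for one of the two factors $|\mathcal V|$ is at least half of this number. That factor obeys the first bound with a fixed $\varepsilon$. Hence $\Phi_l^2=o(\lambda_l)$.

\paragraph*{Monodromy.}
In the variable $z=\cos s$, equation \eqref{eq:lame} has exponents $0,\frac12$ at $z=1,c,-1$. Its local monodromies $r_1,r_c,r_{-1}$ are thus reflections. At infinity its solutions behave like $z^{\lambda/2}$ and $z^{-(\lambda+1)/2}$, so $r_1r_cr_{-1}$ has trace $\pm2i\sin\pi\lambda$.

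The solution $B$ is regular at $z=c$ and is an eigenvector of $r_1$. The solution $A$ is regular at $\sigma=\beta$, so it is a multiple of $B$ there. Passing $\sigma=\pi$ applies $r_{-1}$, and the Dirichlet condition says that $r_{-1}B$ is odd at $z=c$. In the basis $(B,r_{-1}B)$ we therefore have
\[
r_c=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad r_{-1}=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad r_1=\pm\begin{pmatrix}1&a\\0&-1\end{pmatrix}.
\]
The trace gives $a=\pm2i\sin\pi\lambda$, which is non-zero.

The monodromy group in the $s$-plane is generated by the conjugates of $r_c$. It contains the non-trivial upper unipotent matrix $(r_1r_c)^2$ and its conjugate by $r_{-1}$, which is lower unipotent. These two matrices generate a Zariski-dense subgroup of $SL_2(\C)$. \qed

\end{document}
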